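\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Streaming Capacity for Simultaneous Burst and Isolated Erasures, and for General Sliding-Window Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code must deliver every packet within a delay $T$. The optimal rate is known when each window contains either a burst of length $B$ or $N$ arbitrary erasures. It has remained open for the model of Badr et al.\ in which $K$ isolated erasures may accompany the burst. Write the capacity of that model as $(T-\Delta)/(T-\Delta+B)$. We determine $\Delta$ up to a factor $1+o(1)$, for every $N\le B$, when $T$ is proportional to $B$ and $K/B\to0$. For small $N$ the answer is $\Delta\sim\sqrt{2KB}$, whereas earlier bounds placed $\Delta$ between order $N+K$ and about $B$. The converse holds for all codes, and linear codes attain it. We then show that a general sliding-window erasure channel can encode an arbitrary matroid. As a result, it is undecidable whether such a channel meets the usual periodic-erasure bound, and on some of these channels nonlinear streaming codes beat linear codes over every finite field.
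\end{abstract}

\section{Introduction}\label{sec:intro}
In interactive audio and video, a packet that arrives after its deadline is of no use. Martinian and Sundberg \cite{MS04} modeled this requirement as follows.

A message packet $s_t$ from a finite alphabet $\mathcal S$ arrives at each time $t\ge0$. The encoder sends a coded packet $x_t$ from a finite alphabet $\mathcal X$, computed from $s_0,\dots,s_t$. The channel erases some coded packets. The decoder must output $s_t$, without error, by time $t+T$. With $k=\log_2|\mathcal S|$ and $n=\log_2|\mathcal X|$, the {\it rate} of this {\it streaming code} is $R=k/n$. We allow nonlinear and time-varying encoders. For linear codes we count $k$ and $n$ in field symbols. The {\it streaming capacity} is the supremum of the achievable rates.

Packet networks produce both bursts and isolated losses. To approximate the Gilbert--Elliott channel, Badr et al.\ \cite{BKTA13} proposed the channel $\mathcal C(N,B,K,W)$. In each window of width $W$, it permits (i) a burst of length at most $B$ together with at most $K$ further erasures, or (ii) at most $N$ erasures in arbitrary positions.

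The case $K=0$ is solved. For $W\ge T+1$ and $1\le N\le B\le T$, the capacity is
\begin{equation}\label{eq:known}
\frac{T-N+1}{T-N+1+B}.
\end{equation}
The converse \cite{BPKTA17} counts the received packets in a periodic erasure pattern. Matching linear codes were found by Krishnan and Kumar \cite{KK18} and by Fong et al.\ \cite{Fong19}. Their field size was reduced in \cite{KSK20,DFK19,VRKK21}.

A code for $K=0$ may fail when a single isolated loss falls in the same window as a burst. Such events dominate the long-delay simulations of \cite{BKTA13}. For $K=1$, the layered codes of \cite{BKTA13,BKTA15} recover most, but not all, of the lost packets. A square-root term already appears in their optimized rate. For complete recovery, Bhatnagar, Chakraborty and Kumar \cite{BCK21} obtained an upper bound on the rate. They later showed \cite{BCK24} that no diagonally interleaved systematic scalar code exceeds the MDS rate $(T+1-B-K)/(T+1)$, and that this rate is the capacity when $K\ge B-1$. For $T=2B$ and $N,K=o(B)$, these results leave the capacity between about $1/2$ and $2/3$.

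Two questions arise. What does it cost to tolerate a burst and isolated erasures at the same time? And does every sliding-window channel have a capacity theorem like \eqref{eq:known}, with a computable rate attained by linear codes?

{\it Our Results:} We write a rate as $R=(T-\Delta)/(T-\Delta+B)$ and call $\Delta$ its {\it delay penalty}. Thus \eqref{eq:known} has penalty $N-1$. For $K\ge1$, we prove that the penalty of the capacity is $(1+o(1))\Delta^*$, where
\begin{equation}\label{eq:star}
\Delta^*\triangleq\min_{L\ge 2N}\Big(\frac L2+\frac{KB}{L}\Big)=
\begin{cases}\sqrt{2KB}&\text{if }2N^2\le KB,\\[2pt] N+\dfrac{KB}{2N}&\text{otherwise.}\end{cases}
\end{equation}
This is Theorem~\ref{thm:sqrt}. It holds as $K/B\to0$, with $T/B$ bounded away from $1$ and $\infty$. In this regime the converse of \cite{BCK21} gives a penalty of only $N+O(K)$, and MDS codes have penalty $(1+o(1))B$. In particular, one isolated erasure next to a long burst costs about $\sqrt{2B}$ units of delay. Our converse is non-asymptotic. It measures the redundancy that a decoder must see after a plain burst, if the code is to survive further erasures wherever they might have occurred. We do not obtain the exact capacity for finite parameters.

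The answer to the second question is negative. From any loopless matroid we build a sliding-window channel that meets its periodic-erasure bound if and only if the matroid is almost entropic (Theorem~\ref{thm:matroid}). By a theorem of Yashfe \cite{Y25}, no algorithm can decide this. We also obtain a channel on which linear codes fall short of capacity. Such phenomena are known for networks and index coding, through reductions from matroids and entropy functions \cite{DFZ05,CG08,ESG10,BKL11}, and our reduction is modeled on those. Here they occur with one sender, one receiver and one erasure link.

\section{Preliminaries}\label{sec:prelims}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $x_A$ for $(x_t)_{t\in A}$. Packets with negative index are constant, and are zero for linear codes.

\subsection{Streaming Capacity}
A {\it sliding-window channel} is given by a nonempty family $\F$ of subsets of $[0,T]$ with the following closure property: if $\E\in\F$ and $j\in\mathbb Z$, then every subset of $(\E+j)\cap[0,T]$ is in $\F$. The channel may erase a set $\mathcal P$ of times if $(\mathcal P-t)\cap[0,T]\in\F$ for all $t\ge0$. The {\it periodic-erasure bound} is the infimum of the fraction of received packets over all permitted periodic patterns. By counting, the capacity does not exceed it.

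To $\mathcal C(N,B,K,W)$ with $W\ge T+1$ we associate the family of all $\E\subseteq[0,T]$ such that
\begin{equation}\label{eq:family}
|\E|\le N\qquad\text{or}\qquad |\E\setminus[j,j+B-1]|\le K\ \text{ for some } j\ge0 .
\end{equation}
The following standard lemma (compare \cite{KK18}) applies to these channels and to general $\F$.

\begin{lem}\label{lem:window}
A code meets the delay constraint on all permitted patterns if and only if, for every $t\ge0$ and $\E\in\F$, the packet $s_t$ is a function of $s_{[0,t-1]}$ and $x_{t+([0,T]\setminus\E)}$.
\end{lem}
\begin{proof}
Sufficiency follows by induction on $t$. For necessity, the pattern $t+\E$ is permitted, and $x_{[0,t-1]}$ is a function of $s_{[0,t-1]}$.
\end{proof}
When checking this condition we shift time so that $t=0$, and treat all packets with negative index as known.

The delay penalty of a code with $k<n$ is
\begin{equation}\label{eq:penalty}
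\Delta=T-\frac{Bk}{n-k}.
\end{equation}
Asymptotic statements in Sections \ref{sec:converse} and \ref{sec:codes} refer to an arbitrary sequence of parameters with
\begin{equation}\label{eq:regime}
c_1B\le T\le c_2B,\qquad W\ge T+1,\qquad 1\le N\le B,\qquad K\ge1,\qquad K/B\to0,
\end{equation}
where $1<c_1\le c_2$ are fixed. Let $G\triangleq\sqrt{KB}$. The minimum in \eqref{eq:star} is attained at $L^*\triangleq\max\{\sqrt2\,G,2N\}$. By passing to subsequences, it is enough to treat the two cases $N/G\to\infty$ and $N=O(G)$. In the first case $\Delta^*=(1+o(1))N$.

\subsection{Diagonal Interleaving}
We use diagonal interleaving \cite{MS04} of a systematic $[J,J-K]$ MDS code as a component. Split each packet of a stream $(y_t)$ into $J-K$ equal parts $y_t^0,\dots,y_t^{J-K-1}$. The {\it $(J,K)$-diagonal parity} of the stream consists of packets $\pi_t=(\pi_t^{J-K},\dots,\pi_t^{J-1})$ such that
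\[
(y_t^0,\ y_{t+1}^1,\ \dots,\ y_{t+J-K-1}^{J-K-1},\ \pi_{t+J-K}^{J-K},\ \dots,\ \pi_{t+J-1}^{J-1})
\]
is, symbol by symbol, a codeword for every $t$. The packet $\pi_t$ is $K/(J-K)$ times as long as $y_t$, and it depends only on $y_{[t-J+1,t-1]}$. If $(y_{t'},\pi_{t'})$ is known for all but $K$ of the times $t'\in[t-J+1,t+J-1]$, then $y_t$ can be recovered. We take the field large enough, and scale all packet lengths by a common factor so that every split is possible.

\subsection{Entropy Profiles}
A function on the subsets of a finite set is {\it almost entropic} if it is a limit of functions $I\mapsto H(X_I)$, where the $X_i$ are finite random variables. Such functions are monotone and submodular. They form a closed convex cone, which is also closed under conditioning \cite[Lemma~1]{MC16}. We write $h(A\,|\,A')\triangleq h(A\cup A')-h(A')$.

Both of our converses use only the following consequence of decodability.

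\begin{lem}\label{lem:profile}
Every streaming code for $\F$ has a {\it profile} $h$, defined on the finite sets of nonnegative integers, such that:
\begin{itemize}
\item[(P1)] $h$ is almost entropic on every finite ground set, and $h(\{a\})\le n$ for all $a$;
\item[(P2)] $h([0,j-1]\cup(A+j))=jk+h(A)$ for all $j\ge0$ and all $A$;
\item[(P3)] $h(\{0\}\,|\,[0,T]\setminus\E)=0$ for all $\E\in\F$.
\end{itemize}
\end{lem}
\begin{proof}
Let the messages be independent and uniform. Put
\[
h(A)=\lim_{\nu}\frac1\nu\sum_{t=0}^{\nu-1}H(x_{t+A}\,|\,x_{[0,t-1]}),
\]
along a subsequence on which these countably many bounded averages all converge. Then (P1) holds. The packets $x_{[0,\nu-1]}$ determine $\nu-T$ messages and depend on $\nu$ messages. So the chain rule gives $h(\{0\})=k$. Shifting the summation index does not change the limit, so the chain rule also gives (P2). Under the pattern $t+\E$ the decoder knows $s_{[0,t]}$, and hence $x_t$, by time $t+T$. This gives (P3).
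\end{proof}

\section{A Rate Upper Bound for $\mathcal C(N,B,K,W)$ with Delay Constraint $T$}\label{sec:converse}

\begin{proposition}\label{prop:converse}
Let $W\ge T+1$ and $N,K\ge1$. Let $L$ be an integer with $N\le L\le T+2-B-K$ and $2L+K\le B+1$. Every streaming code of positive rate for $\mathcal C(N,B,K,W)$ satisfies
\[
\Delta\ \ge\ N-1+\frac{L-N+1}{\max\{1,\theta\}},\qquad\text{where }\ \theta\triangleq\frac{L(L-1)}{2K(B-2L-K+2)}.
\]
\end{proposition}
\begin{proof}
Let $h$ be a profile of the code and let $r=n-k$. For $i\ge1$ and $d\in\mathbb Z$ define
\[
U(i,d)\triangleq h(\{0\}\,|\,[i,T-d]).
\]
This is the uncertainty in the first packet of a burst of length $i$, measured $d$ steps before its deadline. It is nondecreasing in $i$ and in $d$. By (P3), it vanishes if $d\le0$ and $i\le B$. It also vanishes if $d\ge0$ and $i+d\le N$. By the chain rule and (P2), for $0\le j\le B$ and $t\ge B-1$,
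\begin{equation}\label{eq:chain}
h([0,j-1]\,|\,[B,t])=\sum_{l=0}^{j-1}U(B-l,\,T-t+l).
\end{equation}

{\it (Redundancy seen after a burst)} For $t\ge B$ and $0\le\lambda\le L$, let
\[
\eta_t\triangleq n-h(\{t\}\,|\,[B,t-1])\ge0,\qquad \Omega_\lambda\triangleq\sum_{t=B}^{T+B-1-\lambda}\eta_t .
\]
By (P2), $h([B,t])=k(t+1)-h([0,B-1]\,|\,[B,t])$. Taking $t=T+B-1-\lambda$ and using \eqref{eq:chain},
\[
\Omega_\lambda=r(T-\lambda)-kB+\sum_{d=1}^{\lambda}U(\lambda+1-d,d).
\]
For $\lambda=N-1$ the sum vanishes, so $r>0$. By \eqref{eq:penalty}, $kB=r(T-\Delta)$. Hence
\begin{equation}\label{eq:omega}
0\le\Omega_L\le\Omega_{N-1}=r(\Delta-N+1),\qquad \Omega_L\le r(\Delta-L)+\sum_{d=1}^LU(L,d).
\end{equation}

{\it (Redundancy forced by the isolated erasures)} Fix $d\in[1,L]$ and let $D=d+K-1$. For $j\in[1,B-L]$, put $t_j=T+j-1$ and
\[
X=[0,j-1],\quad Y=[B,\,t_j-D],\quad Z=[t_j-D+1,\,t_j-d+1],\quad Z'=[t_j-d+2,\,t_j].
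\]
Since $D\le T+1-B$, the sets $Y,Z,Z'$ partition $[B,t_j]$. We have $|Z|=K$ and $|Z'|=d-1$. The pattern $[0,B-1]\cup Z$ is permitted, and every packet in $X$ is due by time $t_j$. Applying (P2) and (P3) to these packets in order gives $h(X\,|\,Y\cup Z')=0$. Therefore
\begin{align}
h(X\,|\,Y)-h(X\,|\,Y\cup Z)&\le h(X\cup Z'\,|\,Y)-h(X\cup Z'\,|\,Y\cup Z)\notag\\
&=h(Z'\,|\,Y)-h(Z'\,|\,Y\cup Z)\ \le\ \sum_{t\in Z'}\eta_t.\label{eq:key}
\end{align}
The first step is submodularity. The last step uses $h(Z'\,|\,Y)\le n|Z'|$ and the chain rule.

By \eqref{eq:chain}, the left side of \eqref{eq:key} equals
\[
\sum_{l=0}^{j-1}\big[U(B-l,\ D+l+1-j)-U(B-l,\ D+l+1-j-K)\big],
\]
and every term is nonnegative. Sum over $j\in[1,B-L]$, keeping only the terms with $0\le l\le B-L-D$ and $l+1\le j\le l+D$. For each such $l$, the retained terms telescope:
\[
\sum_{e=1}^{D}\big[U(B-l,e)-U(B-l,e-K)\big]=\sum_{e=d}^{D}U(B-l,e)\ \ge\ K\,U(L,d).
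\]
There are at least $B-2L-K+2$ values of $l$. On the right side of \eqref{eq:key}, each $\eta_t$ occurs for at most $d-1$ values of $j$, and only times $t\le T+B-1-L$ occur. Thus
\[
K(B-2L-K+2)\,U(L,d)\le(d-1)\,\Omega_L .
\]
Summing over $d$ gives $\sum_{d=1}^LU(L,d)\le\theta\,\Omega_L$. With \eqref{eq:omega}, we obtain
\[
r(L-\Delta)\le(\theta-1)\,\Omega_L\le(\max\{1,\theta\}-1)\,r(\Delta-N+1).
\]
Rearranging proves the bound.
\end{proof}

\begin{cor}\label{cor:converse}
Under \eqref{eq:regime}, every streaming code has $\Delta\ge(1-o(1))\Delta^*$.
\end{cor}
\begin{proof}
If $N/G\to\infty$, use the bound $\Delta\ge N-1$ from \eqref{eq:known}. If $N=O(G)$, take $L=\lceil L^*\rceil=o(B)$. Then $\max\{1,\theta\}=(1+o(1))(L^*)^2/(2KB)$. In both cases of \eqref{eq:star}, $N+2KB(L^*-N)/(L^*)^2=\Delta^*$.
\end{proof}

\begin{example}
Let $B=1000$, $T=2000$, $K=1$ and $N=2$. The bound of \cite{BCK21} gives a penalty of about $4$. For $L=43$ we have $\theta<1$, so Proposition~\ref{prop:converse} gives $\Delta\ge43$. Here $\Delta^*\approx44.7$.
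\end{example}

\section{Linear Streaming Codes with Asymptotically Optimal Delay Penalty}\label{sec:codes}

\subsection{Construction-A}
When $N/G\to\infty$, a simple layering in the spirit of \cite{BKTA13} is enough. Let $J=\lceil G\rceil$. Take a linear code attaining \eqref{eq:known} for $N$ arbitrary erasures, burst length $B+2J$ and delay $T-J$. Append to its coded stream the $(J,K)$-diagonal parity of that stream.

\begin{proposition}\label{prop:A}
Under \eqref{eq:regime}, for all sufficiently large $B/K$, Construction-A is a streaming code for $\mathcal C(N,B,K,W)$ with $\Delta\le N+O(G)$.
\end{proposition}
\begin{proof}
If $|\E|\le N$, the underlying code recovers $s_0$. Otherwise let $[j,j+B-1]$ be the burst in \eqref{eq:family}. The diagonal parity restores every packet of the underlying code in $[0,T-J]\setminus[j-J,j+B+J-1]$. The remaining erasures in $[0,T-J]$ lie in a burst of length $B+2J$, so $s_0$ is again recovered. Since $KT/J=O(G)$,
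\[
\frac{k}{n-k}=\frac{(1-K/J)(T-J-N+1)}{B+2J+(K/J)(T-J-N+1)}=\frac{T-N-O(G)}{B}.\qedhere
\]
\end{proof}

\subsection{Staircase Parities}\label{sec:stair}
We turn to the case $N=O(G)$. Fix $\gamma\in(0,1/4)$; implied constants may depend on $\gamma$. Let $\omega=(B/K)^{1/8}$, so that $K=G/\omega^4$ and $B=G\omega^4$. Define
\[
S=\lceil G/\omega^2\rceil,\qquad L=\Big\lceil\max\Big\{\sqrt2\,G,\frac{2N}{1-4\gamma}\Big\}\Big\rceil,\qquad J=\lceil G\omega\rceil,\qquad M=\lceil G\omega^3\rceil .
\]
In the list $K,S,L,J,M,B$, each term is of smaller order than the next.

As in \cite{MS04,BPKTA17}, we protect an urgent stream $(u_t)$ and a non-urgent stream $(v_t)$ with shared parity symbols. A {\it staircase parity} with parameters $(r,B')$, where $B+K\le B'\le B+3J$, has packets $p_t$ of $r$ symbols. Its inputs $u_t$ and $v_t$ have lengths
\begin{equation}\label{eq:sizes}
k_u=r\Big(1-\frac KL\Big),\qquad k_v=r\,\frac{T-B'-K-L/2}{B'}=\Theta(r).
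\end{equation}
Split $v_t$ into $M$ equal pieces $v_t^{(1)},\dots,v_t^{(M)}$. We say that $v_t^{(m)}$ is {\it released} at time $t+J+m$. Split $p_t$ into $L$ equal groups, numbered $0,\dots,L-1$. Each symbol in group $i$ of $p_t$ is a linear combination of the symbols of
\begin{itemize}
\item the packets $u_{t'}$ with $t-T\le t'\le t-T+i$, and
\item the pieces $v_{t'}^{(m)}$ with $t'\ge t-T$ that have been released by time $t$.
\end{itemize}
The coefficients are drawn independently and uniformly from $\mathbb F_q$ for $T+1$ consecutive times, and are then repeated periodically.

In the next lemma, $u$ and $v$ are fixed causal linear functions of the message stream. The decoder receives $p_t$ for $t\in[0,T]\setminus\E$. It also knows a fixed set of message packets, including all those with negative index. Dimensions are counted modulo the linear forms in these known packets.

\begin{lem}\label{lem:stair}
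For all sufficiently large $B/K$, each of the following holds with probability tending to $1$ as $q\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $|\E\cap[B',T]|\le K$. Suppose also that at most $B'$ of the packets $v_0,\dots,v_{T-J}$ are unknown, and that these have indices below $B+3J$. Then $u_0$ and $v_{[0,T-J]}$ can be recovered.
\item[(b)] Suppose that $|\E|\le N$ and that $u_t$ is known for $t\in[0,T]\setminus\E$. Suppose also that the pieces released at any one time in $[0,T]$ add at most $\gamma^2r$ dimensions to those released earlier. Then $u_0$ and $v_0$ can be recovered.
\end{itemize}
\end{lem}
The proof is in Appendix~\ref{app:stair}.

\subsection{Construction-B}
Lemma~\ref{lem:stair}(a) handles a burst that starts very soon after time $0$. A light diagonal parity handles a burst that starts late. For the bursts in between, we add a small second staircase parity that tolerates a longer burst, and let it carry short-range checks on the main data. Adding checks of one code onto the symbols of another is the piggybacking idea of \cite{RSR17}.

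Split the message as $s_t=(a_t,u'_t,w_t)$, where $a_t=(u_t,v_t)$. Form three parity streams.
\begin{enumerate}
\item Let $p^1$ be a staircase parity of $(u,v)$ with parameters $(r_1,\,B+S+K)$.
\item Split $a_t$ into $M$ equal pieces $a_t^{(m)}$. Let $\pi^{(m)}$ be the $(S,K)$-diagonal parity of the stream $a^{(m)}$, using the same code for every $m$, and let $\pi_t=(\pi_t^{(m)})_m$. Give $w_t$ the same length and the same splitting as $\pi_t$, and put
\[
z_t=w_t+\pi_t .
\]
Let $p^2$ be a staircase parity of $(u',z)$ with parameters $(r_2,\,B+3J)$. By \eqref{eq:sizes}, the length of $z_t$ fixes $r_2=\Theta(r_1K/S)=\Theta(r_1/\omega^2)$, and hence the length of $u'_t$.
\item Let $p^3$ be the $(J,K)$-diagonal parity of the stream $s$.
\end{enumerate}
The coded packet is $x_t=(s_t,p^1_t,p^2_t,p^3_t)$. The streams $\pi$ and $z$ are not transmitted.

\begin{proposition}\label{prop:B}
Assume \eqref{eq:regime} and $N=O(G)$. For all sufficiently large $B/K$, the field and the coefficients can be chosen so that Construction-B is a streaming code for $\mathcal C(N,B,K,W)$. Its penalty is $\Delta=L/2+KB/L+O(G/\omega)$.
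\end{proposition}
\begin{proof}
The code is periodic, so Lemma~\ref{lem:window} imposes finitely many conditions. It is enough to show that each holds with probability tending to $1$ as $q\to\infty$. The packet $\pi_0$ depends only on packets with negative index, so $z_0$ determines $w_0$.

{\it (Recovery from a burst and $K$ isolated erasures)} Let $[j,j+B-1]$ be the burst in \eqref{eq:family}. If $j\ge J$, then $p^3$ recovers $s_0$.

Let $j<J$. Then $p^3$ recovers $s_t$ for all $t\in[B+2J,T-J]$, so $z_t$ is known for all $t\in[B+3J,T-J]$. Lemma~\ref{lem:stair}(a), applied to $p^2$, gives $u'_0$ and $z_{[0,T-J]}$. It remains to recover $a_0$.
\begin{itemize}
\item $S\le j<J$: At every received time $t\in[0,S-1]$, the decoder has $a_t$ and $\pi_t=z_t-w_t$. This interval contains at most $K$ erasures, so the $(S,K)$-diagonal parity gives $a_0$.
\item $j<S$: There are at most $K$ erasures in $[B+S+K,T]$. At most $B+K$ of $v_0,\dots,v_{T-J}$ are unknown, and their indices are below $B+2J$. Lemma~\ref{lem:stair}(a), applied to $p^1$, gives $a_0$.
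\end{itemize}

{\it (Recovery from $N$ arbitrary erasures)} We check the last hypothesis of Lemma~\ref{lem:stair}(b). The pieces of $v$ released at a given time come from distinct packets. So they add at most $Nk/M$ dimensions.

For $z$, let $\beta_t$ be the number of dimensions that $z_t^{(m)}$ adds to $z^{(m)}_{[0,t-1]}$, with $\beta_t=0$ for $t<0$. The $M$ streams $z^{(m)}$ are computed in the same way from disjoint parts of the message. Hence $\beta_t$ does not depend on $m$. Each stream involves at most $Nk/M$ erased message symbols, so $\sum_{t\le T}\beta_t\le Nk/M$. The pieces released at time $t$ therefore add at most $\sum_{m}\beta_{t-J-m}\le Nk/M$ dimensions.

Now $Nk/M=O(r_1/\omega^3)=o(r_2)$. So Lemma~\ref{lem:stair}(b) applies to both $p^1$ and $p^2$, and gives $u_0,v_0,u'_0$ and $z_0$.

{\it (Delay penalty)} Let $\Delta_L=L/2+KB/L$. By \eqref{eq:sizes},
\[
k_u+k_v=r\Big(\frac{T-K-L/2}{B'}-\frac KL\Big)=\frac rB\big(T-\Delta_L-O(B'-B)\big).
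\]
Adding the contributions of the two staircase parities, and accounting for $p^3$,
\[
k=\frac{r_1+r_2}{B}\big(T-\Delta_L-O(S+JK/S)\big),\qquad n-k=(r_1+r_2)\big(1+O(K/J)\big).
\]
By \eqref{eq:penalty}, $\Delta=\Delta_L+O(S+JK/S+KB/J)=\Delta_L+O(G/\omega)$.
\end{proof}

\begin{thm}\label{thm:sqrt}
Under \eqref{eq:regime}, the streaming capacity of $\mathcal C(N,B,K,W)$ with delay $T$ is
\[
\frac{T-\Delta}{T-\Delta+B}\qquad\text{with}\qquad\Delta=(1+o(1))\,\Delta^*,
\]
where $\Delta^*$ is given by \eqref{eq:star}. The same formula holds if only linear codes are allowed.
\end{thm}
\begin{proof}
Corollary~\ref{cor:converse} gives the lower bound on $\Delta$. If $N/G\to\infty$, Proposition~\ref{prop:A} gives the upper bound. If $N=O(G)$, then $L^*\le L\le L^*/(1-4\gamma)+1$. So Proposition~\ref{prop:B} gives $\limsup\Delta/\Delta^*\le1/(1-4\gamma)$, and $\gamma$ can be taken arbitrarily small.
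\end{proof}

\begin{remark}
The two terms in \eqref{eq:star} can be seen in \eqref{eq:sizes}. Spreading $u_0$ over the last $L$ packets before its deadline takes $L/2$ packets of parity away from $v$. Protecting $u_0$ against $K$ erasures among those packets costs a fraction $K/L$ of $u$. We have not tried to optimize the field size, the packet length or the lower-order terms.
\end{remark}

\section{Streaming Capacity of General Sliding-Window Channels}\label{sec:general}

\subsection{Almost Entropic Matroids}
A matroid is {\it almost entropic} if its rank function is. This includes every matroid representable over a finite field. We write $\rk$ for rank and $\cl$ for closure. The {\it tight part} of a set function $f$ with ground set $V$ is
\[
f^{\rm ti}(I)\triangleq f(I)-\sum_{i\in I}\big[f(V)-f(V\setminus\{i\})\big].
\]
It is unchanged when a function of the form $\sum_{i\in I}c_i$ is added to $f$. We use three known results.
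\begin{itemize}
\item[(F1)] A polymatroid is almost entropic if and only if its tight part is \cite[Theorem~1 and Corollary~2]{MC16}.
\item[(F2)] No algorithm decides whether a given finite matroid is almost entropic \cite{Y25}.
\item[(F3)] Some linear inequality holds for the dimension function $I\mapsto\dim\sum_{i\in I}V_i$ of any seven subspaces in odd characteristic, but fails for the rank function of the Fano matroid $F_7$. Another holds in characteristic $2$, but fails for the non-Fano matroid $F_7^-$ \cite{BKL11}.
\end{itemize}

\subsection{Construction-C}
Let $\M$ be a loopless matroid on $[1,m]$, of rank $\rho\ge1$. Extend it to a matroid $\M_2$ on $[1,2m]$ by making $j+m$ parallel to $j$. Put
\[
\ell=2m+2,\qquad d_i=\ell(2^i-1)+i\quad(0\le i\le\ell-1),\qquad T=d_{\ell-1}.
\]
Thus $d_0=0$, $d_i\equiv i\pmod\ell$ and $d_{i+1}-d_i>\rho+1$. The differences $d_i-d_{i'}$, for $i>i'$, are all distinct, because dividing by $\ell$ and rounding down gives $2^i-2^{i'}$.

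For $I\subseteq[1,2m]$ let $D_I=\{0\}\cup\{d_i:i\in I\}$. The following subsets of $[0,T]$ are called {\it decoding sets}:
\begin{itemize}
\item[(a)] $\{d_i\}$, for $0\le i\le\ell-1$;
\item[(b)] $\tau+D_I$, for $1\le\tau\le\rho$ and every basis $I$ of $\M_2$;
\item[(c)] $\rho+1+D_{I\cup\{j+m\}}$, for every independent set $I$ of $\M$ and every $j\in\cl(I)\subseteq[1,m]$.
\end{itemize}
Let $\F_\M$ consist of the subsets of $[0,T]$ that are disjoint from at least one decoding set. A nonzero shift of a subset of $[0,T]$ misses $0$ or $T$. Since $\{0\}$ and $\{T\}$ are decoding sets, $\F_\M$ is a sliding-window channel.

\begin{example}
For $m=\rho=1$, the decoding sets are $\{0\}$, $\{5\}$, $\{14\}$, $\{31\}$, $\{1,6\}$, $\{1,15\}$ and $\{2,7,16\}$. The following code has rate $1/4$ and recovers $s_0$ from each of them:
\[
x_t=(s_t,\ \ s_{t-5}+s_{t-6},\ \ s_{t-14}+s_{t-15}+s_{t-16},\ \ s_{t-31}).
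\]
\end{example}

\begin{thm}\label{thm:matroid}
The periodic-erasure bound of $\F_\M$ is $1/\ell$. The streaming capacity of $\F_\M$ with delay $T$ equals $1/\ell$ if and only if $\M$ is almost entropic.
\end{thm}
\begin{proof}
{\it (Periodic-erasure bound)} Suppose that exactly the multiples of $\ell$ are received. Every window then contains a received decoding set of type (a), so this pattern is permitted.

Conversely, take any permitted periodic pattern, and let $I_\sigma=\{i:\text{packet }\sigma+d_i\text{ is received}\}$. For each $t$, choose a decoding set $A$ such that $t+A$ is received. Charge $t$ to $\sigma=t$, $t+\tau$ or $t+\rho+1$, according as $A$ has type (a), (b) or (c). A given $\sigma$ receives
\begin{itemize}
\item at most one charge of type (a), and only if $I_\sigma\ne\emptyset$;
\item at most $\rho$ charges of type (b), and only if $0\in I_\sigma$ and $I_\sigma\cap[1,2m]$ has rank $\rho$;
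\item at most one charge of type (c), and only if $0\in I_\sigma$ and $I_\sigma\cap[1,2m]$ is dependent.
\end{itemize}
So it receives at most $|I_\sigma|$ charges. The average of $|I_\sigma|$ is therefore at least $1$. This average is $\ell$ times the fraction of received packets.

{\it (From an almost entropic matroid to codes)} Fix a small $\epsilon>0$. Choose finite random variables $X_1,\dots,X_m$ with rational probabilities and $|H(X_I)-\rk(I)|<\epsilon$ for all $I$. For a suitable large $\nu$, let $\Xi$ be the set of sequences of length $\nu$ whose empirical distribution is exactly the law of $(X_1,\dots,X_m)$. For $\xi\in\Xi$, let $\phi_j(\xi)$ be its $j$-th component sequence.

The tuple $\phi_I$ takes $2^{\nu H(X_I)+o(\nu)}$ values. By symmetry under permutations of the $\nu$ positions, each of these values is compatible with $2^{\nu H(X_j|X_I)+o(\nu)}$ values of $\phi_j$. If $j\in\cl(I)$, this number is at most $2^{3\epsilon\nu}$. Let $\psi(\xi)$ list, for every pair $(I,j)$ with $j\in\cl(I)$, the position of $\phi_j(\xi)$ among the values compatible with $\phi_I(\xi)$. Then $\psi$ takes at most $2^{3\epsilon\nu m2^m}$ values, and
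\begin{equation}\label{eq:determine}
(\phi_I,\psi)\text{ determines }\phi_j\text{ whenever }j\in\cl(I).
\end{equation}

Take a message alphabet $\mathcal S$ of size $\lfloor2^{(1-2\epsilon)\nu}\rfloor$. Since $|\mathcal S|^\rho\le|\Xi|$, we may fix an injection $\mathcal S^\rho\to\Xi$. Let $\xi_t$ be the image of $(s_{t-1},\dots,s_{t-\rho})$. Regard $\mathcal S$ and the ranges of the $\phi_j$ as subsets of a cyclic group of order $\lceil2^{(1+2\epsilon)\nu}\rceil$. For $j\in[1,m]$ define
\[
y_t^0=(s_t,\psi(\xi_t)),\qquad y_t^j=s_t+\phi_j(\xi_t),\qquad y_t^{j+m}=s_t+\phi_j(\xi_t)+s_{t-\rho-1},\qquad y_t^{\ell-1}=s_t ,
\]
and transmit $x_t=(y^i_{t-d_i})_{0\le i\le\ell-1}$. We recover $s_0$ from each decoding set and the earlier messages.
\begin{itemize}
\item[(a)] The packet $x_{d_i}$ contains $y_0^i$, in which everything except $s_0$ is known.
\item[(b)] The decoder has $y_\tau^0$ and $y_\tau^i$ for $i\in I$, and it knows $s_{\tau-\rho-1}$. It thus has $\psi(\xi_\tau)$ and the values $\phi_j(\xi_\tau)$ on a basis of $\M$. By \eqref{eq:determine} it has $\xi_\tau$, and hence $s_0$.
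\item[(c)] The decoder has $s_{\rho+1}$, $\psi(\xi_{\rho+1})$ and $\phi_I(\xi_{\rho+1})$. By \eqref{eq:determine} it has $\phi_j(\xi_{\rho+1})$. Subtraction from $y_{\rho+1}^{j+m}$ gives $s_0$.
\end{itemize}
The rate tends to $1/\ell$ as $\nu\to\infty$ and then $\epsilon\to0$.

{\it (From codes to an almost entropic matroid)} Take codes with rates tending to $1/\ell$. Divide their profiles by $k$ and pass to a convergent subsequence. The limit $h$ satisfies (P1)--(P3) with $k=1$ and $n=\ell$. Let
\[
g(A)\triangleq1-h(\{0\}\,|\,A).
\]
The function $g$ is monotone, takes values in the real interval from $0$ to $1$, and equals $1$ on decoding sets. Write $A-j$ for the shifted set with its negative elements removed. By (P2), $h(A)=g(A)+h(A-1)$, and so
\begin{equation}\label{eq:levels}
h(A)=\sum_{j\ge0}g(A-j).
\end{equation}

In particular, $\sum_{a=0}^Tg(\{a\})=h(\{T\})\le\ell$. The $\ell$ terms with $a=d_i$ already equal $1$, so all other terms vanish. Hence
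\begin{equation}\label{eq:single}
h(\{a\})=|\{i:d_i\le a\}|\qquad(0\le a\le T).
\end{equation}

Let $I\subseteq[1,2m]$. The set $D_I-j$ contains a decoding set of type (a) when $j=0$, and when $j=d_i-d_{i'}$ with $i\in I$ and $0\le i'<i$. These shifts are distinct, so \eqref{eq:levels} gives $h(D_I)\ge1+\sum_{i\in I}i$. On the other hand, $h(D_I)=1+h(D_I-1)\le1+\sum_{i\in I}i$ by subadditivity and \eqref{eq:single}. So equality holds, and we may define
\begin{equation}\label{eq:f}
f(I)\triangleq h(\rho+D_I)-1-\sum_{i\in I}i=\sum_{\tau=1}^{\rho}g(\tau+D_I).
\end{equation}
The first expression shows that $f$ is submodular with $f(\emptyset)=0$. The second shows that $f$ is monotone. Subadditivity and \eqref{eq:single} also give $h(\rho+1+D_I)\le1+\sum_{i\in I}(i+1)$. Equivalently,
\begin{equation}\label{eq:budget}
f(I)+g(\rho+1+D_I)\le|I|.
\end{equation}

The decoding sets of type (b) give $f(I)=\rho$ for every basis $I$ of $\M_2$. Since $f$ is subadditive and $f(I)\le|I|$, it follows that $f(I)=|I|$ for every independent set of $\M_2$.

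Next, let $I$ be independent in $\M$ and let $j\in\cl(I)$. The corresponding decoding set of type (c), together with \eqref{eq:budget}, gives $f(I\cup\{j+m\})\le|I|$. The special case $I=\{j\}$ gives $f(\{j,j+m\})=1=f(\{j+m\})$. By monotonicity and submodularity,
\[
f(I\cup\{j\})\le f(I\cup\{j+m\})+f(\{j,j+m\})-f(\{j+m\})\le|I|=f(I).
\]
Submodularity now gives $f(\cl(I))=|I|$. Hence $f=\rk$ on the subsets of $[1,m]$.

Finally, $h(\{\rho\})=1$, so \eqref{eq:f} reads
\begin{equation}\label{eq:extract}
\rk(I)+\sum_{i\in I}i=h\big(\{\rho+d_i:i\in I\}\,\big|\,\{\rho\}\big),\qquad I\subseteq[1,m].
\end{equation}
The right side is almost entropic, and it has the same tight part as $\rk$. By (F1), $\M$ is almost entropic.
\end{proof}

\begin{cor}[Undecidability]\label{cor:undec}
No algorithm decides, given a sliding-window erasure channel and a rational $R$, whether the streaming capacity is at least $R$. No algorithm decides whether the capacity equals the periodic-erasure bound.
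\end{cor}
\begin{proof}
Deleting loops does not affect whether a matroid is almost entropic, and $\F_\M$ is computable from $\M$. Apply Theorem~\ref{thm:matroid} and (F2).
\end{proof}

\begin{cor}[Insufficiency of linear codes]
For $\M=F_7\oplus F_7^-$, the capacity of $\F_\M$ is strictly larger than the supremum of the rates of linear streaming codes. The supremum is over all finite fields, all packet lengths and all time-varying encoders.
\end{cor}
\begin{proof}
The matroids $F_7$ and $F_7^-$ are representable over $\mathbb F_2$ and $\mathbb F_3$, respectively. So $\M$ is almost entropic, and the capacity is $1/\ell$.

Suppose that linear codes approach this rate. We may assume that their fields all have characteristic $2$, or all have odd characteristic. For a linear code, conditional entropies are proportional to dimensions of subspaces in a quotient space. So the right side of \eqref{eq:extract} is a limit of nonnegative combinations of dimension functions over these fields.

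The tight part of the dimension function of subspaces $V_i$ is the dimension function of the subspaces $V_i\cap\sum_{j\ne i}V_j$. Taking the tight part is a linear operation. Also $\rk^{\rm ti}=\rk$, because $\M$ has no coloops. Hence $\rk$ is itself such a limit. Restricting it to $F_7$ or to $F_7^-$ contradicts (F3).
\end{proof}

\begin{remark}[High rates]
The first statement of Corollary~\ref{cor:undec} also holds for $R$ arbitrarily close to $1$. Given an integer $\Lambda\ge2$, use delay $\Lambda(T+1)-1$ and the family of sets $j+\Lambda\E$, with $0\le j<\Lambda$ and $\E\in\F_\M$. Its capacity is at least $1-(1-1/\ell)/\Lambda$ if and only if $\M$ is almost entropic.

For sufficiency, run a code of rate $R$ for $\F_\M$ on each residue class modulo $\Lambda$. Denote its messages by $\tilde s_t$ and its coded packets by $\tilde x_t$, and regard the coded alphabet as a cyclic group. Send $(y_t^0,\dots,y_t^{\Lambda-1})$, where the first $\Lambda-1$ entries are fresh messages and the last is fixed by $\sum_iy^i_{t+i}=\tilde x_t$. The rate is $1-(1-R)/\Lambda$. The decoder obtains $\tilde x_{\Lambda a}$ for all $a\in[0,T]\setminus\E$, and hence $\tilde s_0$. If packet $0$ is erased, then $y_0^i$ is the only unknown term in the sum for $\tilde x_{-i}$.

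For necessity, repeat the proof of Lemma~\ref{lem:profile} for the packets $x_{\Lambda t}$, conditioning also on all packets before time $\Lambda\nu$ in the other residue classes. This gives (P1)--(P3) for $\F_\M$, with $k$ replaced by some $k'\ge\Lambda k-(\Lambda-1)n$. The last part of the proof of Theorem~\ref{thm:matroid} uses nothing else.
\end{remark}

\appendices
\section{Proof of Lemma \ref{lem:stair}}\label{app:stair}
We use the information-debt recursion for random linear codes \cite{Mar04}. Let $0=V_{-1}\subseteq V_0\subseteq V_1\subseteq\cdots$ be a finite chain of spaces with $\dim V_t-\dim V_{t-1}\le\alpha_t$. At step $t$, draw $c_t$ independent uniform vectors from $V_t$. Define
\begin{equation}\label{eq:debt}
Q_{-1}=0,\qquad Q_t=\max\{0,\ Q_{t-1}+\alpha_t-c_t\}=\max_{0\le t_0\le t+1}\ \sum_{t'=t_0}^{t}(\alpha_{t'}-c_{t'}).
\end{equation}
A uniform vector lies in a given proper subspace with probability at most $1/q$. By induction, with probability tending to $1$ as $q\to\infty$, the vectors drawn up to each step $t$ span a subspace of codimension at most $Q_t$ in $V_t$. In particular, they span $V_t$ whenever $Q_t=0$.

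We first apply this to $v$. Let $V_t$ be spanned by the pieces released by time $t$, modulo the known forms, and let $\alpha_t=\dim V_t-\dim V_{t-1}$. If $i\le T-1-t$, then group $i$ of $p_t$ involves $u$ only at negative indices. Each symbol of such a group is a uniform vector of $V_t$. Let $c_t$ be the number of these symbols received at time $t$.

{\it (Part (a))} For $B'\le t_0\le T-L$, there are at most $K$ erasures in $[t_0,T]$. Hence
\begin{equation}\label{eq:service}
\sum_{t=t_0}^Tc_t\ \ge\ \frac rL\sum_{i=0}^{L-1}(T-i-t_0)-Kr\ \ge\ r\,(T-t_0-K-L/2).
\end{equation}
We show that $\sum_{t=t_0}^T(\alpha_t-c_t)\le0$ for every $t_0\in[0,T]$.
\begin{enumerate}
\item $t_0\le B'$: The sum of all the $\alpha_t$ is at most $B'k_v$. By \eqref{eq:sizes}, this equals the right side of \eqref{eq:service} at $t_0=B'$.
\item $B'<t_0\le B+4J+M$: Unknown pieces released in $[t_0,T]$ belong to packets with index strictly between $B-J-M$ and $B+3J$. They contribute at most $(4J+M)k_v=o(rB)$. The right side of \eqref{eq:service} is at least $(c_1-1-o(1))rB$, with $c_1$ the constant in \eqref{eq:regime}.
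\item $t_0>B+4J+M$: No unknown piece is released in $[t_0,T]$.
\end{enumerate}
So $Q_T=0$, and all pieces released by time $T$ are recovered. They include all unknown pieces of $v_{[0,T-J]}$.

Now cancel $v$ from the received parities. For each $i\in[0,L-1]$, group $i$ of $p_{T-i}$ then consists of uniform combinations of $u_0$ alone. At most $K$ of these $L$ groups are erased. The rest contain at least $r(1-K/L)=k_u$ symbols, so they determine $u_0$ with probability tending to $1$.

{\it (Part (b))} Let $T_0=T-\lceil\gamma L\rceil$. At every received time $t\le T_0$ we have $c_t\ge\gamma r$. Let $t^*\in[-1,T_0]$ be the last time with $Q_{t^*}=0$, and let $y$ be the number of received times in $[t^*+1,T_0]$. The debt is positive throughout this interval, and the interval has at most $y+N$ elements. Hence $\gamma ry\le\gamma^2r(y+N)$. As $N\le L/2$ and $\gamma<1/4$, we get $y\le2\gamma L/3$.

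For large $L$, it follows that at most $2\gamma L$ times in $[t^*+1,T]$ are received. In particular, $t^*\ge T-N-2\gamma L\ge J+M$. All pieces released by time $t^*$ are recovered, and these include all of $v_0$. Moreover, $v$ can be cancelled from every parity received up to time $t^*$.

It remains to recover $u_0$. Let $N_1=|\E\cap[0,L-1]|$. Call a time in $[T-L+1,T]$ {\it unusable} if it is erased or exceeds $t^*$. This interval is disjoint from $[0,L-1]$, so the number $\mu$ of unusable times is at most $N-N_1+2\gamma L$.

For $0\le d\le i\le L-1$, group $i$ of $p_{T-i+d}$ involves $u_0,\dots,u_d$ and no later packet of $u$. Apply \eqref{eq:debt} a second time, with $V_d$ spanned by $u_{[0,d]}$ modulo the known forms, and with the vectors at step $d$ taken from these groups at usable times. Write $\alpha'_d$, $c'_d$ and $Q'_d$ for the resulting quantities. Then $\sum_{d=0}^{L-1}\alpha'_d\le N_1k_u\le N_1r$, while
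\[
\sum_{d=0}^{L-1}c'_d\ \ge\ \frac rL\sum_{d=0}^{L-1}(L-d-\mu)\ \ge\ r\Big(\frac L2-2\gamma L-N+N_1\Big)\ \ge\ N_1r .
\]
The last step uses $L(1-4\gamma)\ge2N$. If $Q'_d$ were positive for all $d\in[0,L-1]$, then $Q'_{L-1}=\sum_d(\alpha'_d-c'_d)\le0$, a contradiction. So $Q'_d=0$ for some $d$, and $u_0$ is recovered. \hfill$\square$

\end{document}
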